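\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title[An energy proof of exponential mixing]{An energy proof of robust exponential mixing for Axiom A attractors}
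\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ara\'ujo, Butterley and Varandas that every manifold of dimension at least three carries a $\cC^1$-open set of $\cC^3$ Axiom~A vector fields with an exponentially mixing attractor. The proof shows that averaging along stable leaves, followed by flowing for a fixed time, contracts an $H^1$ energy. It uses no symbolic coding, no twisted transfer operators and no Laplace transform.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic flow neither expands nor contracts along its orbits, and this makes its rate of mixing hard to determine. Let $M$ be a Riemannian manifold of dimension $d\ge3$ and let $X^t:M\to M$ be the flow of a $\cC^2$ vector field $X$. The flow is \emph{Axiom~A}~\cite{Sm67} if its non-wandering set is hyperbolic and is the closure of the set of equilibria and periodic points. An \emph{attractor} is a compact, transitive, hyperbolic set of the form $\Lambda=\bigcap_{t\ge0}X^tU$, with $U$ a neighbourhood of $\Lambda$. It is \emph{non-trivial} if it is not a single orbit. An attractor carries exactly one invariant probability $\mu$ whose conditional measures on unstable manifolds are absolutely continuous, its \emph{SRB measure}~\cite{BR75}. We say that $\Lambda$ \emph{mixes exponentially} if for each $\alpha\in(0,1)$ there are $C,\gamma>0$ such that
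\begin{equation}\label{eq:mixing}
\Big|\int\phi\circ X^t\cdot\psi\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\Big|
\le Ce^{-\gamma t}\norm{\phi}_{\cC^\alpha}\norm{\psi}_{\cC^\alpha}
\end{equation}
for all $\alpha$-H\"older functions $\phi,\psi$ and all $t\ge0$.

Examples of Ruelle~\cite{Ru83} and Pollicott~\cite{Po85} show that a mixing Axiom~A flow can mix slowly. Following Chernov~\cite{Ch98}, Dolgopyat~\cite{Do98} obtained exponential rates for Anosov flows whose two strong foliations are $\cC^1$ and not jointly integrable. Liverani~\cite{Li04} then treated contact Anosov flows. Dolgopyat's method was carried over to expanding semiflows by Baladi and Vall\'ee~\cite{BV05} and by Avila, Gou\"ezel and Yoccoz~\cite{AGY06}. By reduction to~\cite{AGY06}, Ara\'ujo, Butterley and Varandas~\cite{ABV} handled attractors with a $\cC^2$ stable foliation, and so found the first open sets of exponentially mixing Axiom~A flows. Their erratum restricts the argument to one-dimensional unstable bundles, because Markov partitions have irregular boundaries.

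The smoothness assumption was lowered to $\cC^{1+\alpha}$ by Ara\'ujo and Melbourne~\cite{AM16}. The restriction on the dimension was removed by Butterley and War~\cite{BW20} for Anosov flows, and by Melbourne and Varandas~\cite{MV23} for attractors. See \cite{DV21} for other Gibbs measures, and~\cite{TZ23} for general smooth Anosov flows in dimension three. The proofs in \cite{ABV,AM16,BW20,MV23} share a plan. One builds a Markov model, passes to an expanding semiflow, estimates a family of twisted transfer operators at all large frequencies, inverts a Laplace transform, and returns to the flow.

The aim of this paper is to prove the theorems of~\cite{ABV} without any of these steps. We work on the attractor itself, with real functions and a single operator. The place of Dolgopyat's estimate is taken by one integration by parts.

\section{Results \& Plan of the Proof}

Write $\fX^r(M)$ for the space of $\cC^r$ vector fields. As is customary for Axiom~A flows we take $M$ to be closed; a footnote in Section~\ref{sec:robust} covers open manifolds. We prove the following two results of~\cite{ABV}.

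\begin{maintheorem}\label{thm:A}
On every Riemannian manifold $M$ of dimension $d\ge3$ there is a non-empty $\cC^1$-open set $\cU\subset\fX^3(M)$ all of whose elements are Axiom~A and have a non-trivial attractor which mixes exponentially for its SRB measure.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
Let $\Lambda$ be an attractor of an Axiom~A vector field $X\in\fX^2(M)$, with $\cC^2$ stable foliation. Then $\Lambda$ mixes exponentially for its SRB measure, unless the stable and unstable foliations are jointly integrable.
\end{maintheorem}

Here the stable foliation is the foliation of a neighbourhood of $\Lambda$ by strong stable manifolds. \emph{Joint integrability} means that its holonomies between nearby local centre-unstable manifolds of $\Lambda$ send unstable leaves into unstable leaves. In that case the two foliations together generate an invariant foliation of codimension one, transverse to the flow.

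Theorem~\ref{thm:B} is the original statement of~\cite{ABV}, with no restriction on the unstable dimension. In this form it is also contained in~\cite{MV23}. We do not recover the $\cC^{1+\alpha}$ version proved there.

The proof of Theorem~\ref{thm:B} occupies Section~\ref{sec:B}. We follow a function $v$ on $\Lambda$ through the $L^2(\mu)$ norms of $v$, of its derivative $Xv$ along the flow, and of its derivative $D^uv$ along unstable leaves. Composition with $X^{-T}$ preserves the first two norms and makes the third as small as we like. To reduce the first two we average $v$ over pieces of stable leaves, an operation which is almost invisible to $\phi\circ X^t$ when $t$ is large. Averaging lowers the square of an $L^2$ norm by a variance, so we need lower bounds for the variances of $Xv$ and of $v$ along stable leaves. These are Lemmas~\ref{lem:key} and~\ref{lem:poincare}. Adding them gives an energy which is contracted in one step (Lemma~\ref{lem:energy}).

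The closest precedent is the work of Tsujii~\cite{Ts08} on suspensions of angle-multiplying maps. He also works with a time-$T$ operator on a Sobolev space, and uses Fourier decompositions to turn transversality into almost orthogonality. Our condition~\eqref{eq:twist} is a form of his transversality and of Dolgopyat's uniform non-integrability. Averages along strong leaves appear in~\cite{Li04}, which also avoids Markov partitions. The integration by parts is the one behind the div--curl lemma~\cite{Mu78}, and its effect resembles velocity averaging~\cite{GLPS}. Weighting several norms to obtain a contraction is familiar from hypocoercivity~\cite{Vi09}. No result from these papers is used.

We write $T_\Lambda M=\bE^s\oplus\bR X\oplus\bE^u$ for the hyperbolic splitting and put $\bE^{cu}=\bR X\oplus\bE^u$. The corresponding invariant manifolds are $W^s$, $W^u$, $W^{cu}$. We fix $\lambda>0$ such that, for $t\ge0$, local stable manifolds are contracted by $X^t$, and $\bE^u$ by $DX^{-t}$, by a factor $Ce^{-\lambda t}$. Besides the theorems of Rademacher and Rellich, the proof of Theorem~\ref{thm:B} uses only the following classical facts about attractors of $\cC^2$ flows.

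\begin{itemize}
\item[(F1)] The set $\Lambda$ is connected, is a union of centre-unstable leaves, and has local product structure. The centre-stable leaf of each point of $\Lambda$ meets $\Lambda$ in a dense subset. Local unstable and centre-unstable manifolds are $\cC^2$ disks which vary continuously in the $\cC^2$ topology. See~\cite{FH19,HPS77}.
\item[(F2)] The support of $\mu$ is $\Lambda$. The conditional measures of $\mu$ on local centre-unstable manifolds have positive densities with respect to Riemannian volume, and their logarithms are uniformly Lipschitz. See~\cite{BR75} for the support and \cite[Corollary~6.1.4]{LY85} for the densities along unstable leaves. In the flow direction this is the invariance of $\mu$.
\end{itemize}

In Section~\ref{sec:robust} we deduce Theorem~\ref{thm:A} by constructing an open set of examples. As in~\cite{ABV}, the smoothness of their stable foliations comes from the $\cC^r$ section theorem of Hirsch, Pugh and Shub.

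\begin{theorem}[{\cite{HPS77}; see \cite[Section~4.2]{AM17}}]\label{thm:HPS}
Let $\Gamma$ be a hyperbolic attracting set of a $\cC^3$ vector field. If for some $t>0$
\begin{equation}\label{eq:bunching}
\sup_\Gamma\norm{DX^t|_{\bE^s}}\cdot\sup_\Gamma\norm{DX^{-t}|_{\bE^{cu}}}\cdot\sup_\Gamma\norm{DX^t}^2<1,
\end{equation}
then the stable foliation is $\cC^2$ in a neighbourhood of $\Gamma$.
\end{theorem}

\section{Attractors with a $\cC^2$ stable foliation}\label{sec:B}

In this section we prove Theorem~\ref{thm:B}. We assume that the stable foliation is $\cC^2$ and that the two foliations are not jointly integrable. In particular $n:=\dim\bE^u\ge1$. Points of $\bR^{n+1}$ are written $x=(y_1,\dots,y_n,s)$, with partial derivatives $\partial_1,\dots,\partial_n,\partial_s$. We begin by recording (F1) and (F2) in coordinates.

\begin{definition}
A \emph{box} is a homeomorphism $\Phi:B\times K\to Q$, where $B\subset\bR^{n+1}$ is an open ball, $K$ is a metric space and $Q$ is open in $\Lambda$, with the following properties. All bounds are uniform in $x\in B$ and $a,a'\in K$.
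\begin{enumerate}
\item[(i)] Each $\Phi(\cdot,a)$ extends to a $\cC^1$ embedding of $\overline B$ in a centre-unstable leaf. Its derivative is bounded and has bounded inverse, and $\partial_s\Phi=X\circ\Phi$.
\item[(ii)] In the coordinates $\Phi(\cdot,a)$, the bundle $\bE^u$ is spanned by the vector fields
\[
Z_j^a=\partial_j+c_j(x,a)\,\partial_s,\qquad 1\le j\le n,
\]
where $c=(c_1,\dots,c_n)$ is bounded, continuous, and Lipschitz in $x$.
\item[(iii)] On $Q$ we have $d\mu=\rho(x,a)\,dx\,dm(a)$, where $m$ is a finite measure on $K$ and $\log\rho$ is bounded and Lipschitz in $x$.
\item[(iv)] $\dist\big(X^t\Phi(x,a),X^t\Phi(x,a')\big)\le Ce^{-\lambda t}$ for all $t\ge0$.
\end{enumerate}
We identify $Q$ with $B\times K$ and call the sets $\{x\}\times K$ its \emph{fibres}.
\end{definition}

Every $p\in\Lambda$ lies in a box. Indeed, let $\iota$ be a $\cC^2$ parametrisation of $W^u_\loc(p)$ with $\iota(0)=p$. Let $B$ be a small ball about $0$, let $K$ be a small open neighbourhood of $p$ in $W^s_\loc(p)\cap\Lambda$, and define
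\[
\{\Phi(y,s,a)\}=W^s_\loc\big(X^s\iota(y)\big)\cap W^{cu}_\loc(a).
\]
By the local product structure this is a homeomorphism onto an open subset of $\Lambda$, and (iv) holds. The stable foliation is $\cC^2$ and invariant, so the maps $\Phi(\cdot,a)$ are uniformly $\cC^2$ embeddings which depend continuously on $a$ and send $\partial_s$ to $X$. This gives (i) and, together with (F2), also (iii). In these coordinates $W^u_\loc(a)$ is a $\cC^2$ graph $s=\tau_a(y)$, and the other unstable leaves are its translates in $s$. So (ii) holds with $c_j=\partial_j\tau_a$.

If $\Phi$ is a box, then so is $X^{-t}\circ\Phi$, with the same $c$, $\rho$ and $m$. It follows that \emph{any two points $p,q\in\Lambda$ of one stable leaf lie in one fibre of some box}. Indeed, for a suitable large $t$ the points $X^tp$ and $X^tq$ lie in one fibre of the box just constructed at an $\omega$-limit point of $p$.

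\begin{lemma}\label{lem:cover}
The attractor is covered by finitely many boxes, in each of which $K$ is the disjoint union of two sets $K^+$, $K^-$ of positive $m$-measure with
\begin{equation}\label{eq:twist}
\inf\big\{\abs{c_1(x,a)-c_1(x,a')}: x\in B,\ a\in K^+,\ a'\in K^-\big\}>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $p,q\in\Lambda$ lie on one stable leaf. Call them \emph{partners} if the derivative of the stable holonomy from $(W^{cu}(p),p)$ to $(W^{cu}(q),q)$ does not send $\bE^u_p$ to $\bE^u_q$. In a box this holonomy is $(x,a)\mapsto(x,a')$, so two points of a fibre are partners exactly when $c(x,a)\ne c(x,a')$.

Let $\Lambda'$ be the set of points which have a partner. It is non-empty, since the foliations are not jointly integrable, and it is invariant under the flow. It is open in $\Lambda$ because $c$ is continuous. If $p,q$ are partners and $p'\in W^s(p)\cap\Lambda$, then $p'$ is a partner of $p$ or of $q$, because holonomies compose. Hence $\Lambda'$ contains every point of $\Lambda$ whose centre-stable leaf meets $\Lambda'$. By (F1), $\Lambda'=\Lambda$.

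Given $p\in\Lambda$, choose a box containing $p=(x,a^+)$ and a partner $(x,a^-)$. After permuting the $y_j$ we have $c_1(x,a^+)\ne c_1(x,a^-)$. Replace $B$ by a small ball about $x$, and $K$ by the union of small open neighbourhoods $K^\pm$ of $a^\pm$. Then \eqref{eq:twist} holds, and $m(K^\pm)>0$ because $\mu$ has full support. Finitely many such boxes cover $\Lambda$.
\end{proof}

Fix such a cover $\{Q_i=B_i\times K_i\}$. In the rest of this section $C$ denotes constants which depend only on the flow, on this cover and on $\alpha$. We write $\langle\cdot,\cdot\rangle$ and $\norm{\cdot}$ for the inner product and norm of the real space $L^2(\mu)$.

Let $\cL$ be the space of bounded Borel functions on $\Lambda$ which are Lipschitz on each centre-unstable leaf, for the intrinsic metric of the leaf and with a constant independent of the leaf. No continuity across leaves is required. This space is an algebra and is preserved by composition with $X^t$. By (iii) and Rademacher's theorem, each $v\in\cL$ has a leafwise differential $\mu$-almost everywhere. Let $Xv$ be its value on $X$ and $D^uv$ its restriction to $\bE^u$. In a box,
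\begin{equation}\label{eq:compare}
Xv=\partial_sv,\qquad \abs{Z^a_jv}\le C\abs{D^uv},\qquad
\abs{\nabla_xv}\le C(\abs{Xv}+\abs{D^uv}).
\end{equation}

We now define the averaging operator. Put $\omega_i(x,a)=\dist(x,\partial B_i)$ on $Q_i$ and $\omega_i=0$ elsewhere. If $h$ is a Lipschitz function on $B_i$, then $\omega_i\,h(x)$ belongs to $\cL$, because it is uniformly Lipschitz on the plaques $B_i\times\{a\}$ and vanishes at their boundaries. The sum $\sum_i\omega_i$ is positive and lower semicontinuous on $\Lambda$, hence bounded away from zero. Therefore $w=1/\sum_i\omega_i$ and $\chi_i=\omega_iw$ belong to $\cL$, and $\sum_i\chi_i=1$. For a bounded measurable function $v$ set
\[
\Pi_iv(x)=\int_{K_i}v(x,a)\,k_i(x,a)\,dm_i(a),
\qquad k_i=\frac{w\rho_i}{\int_{K_i}w\rho_i\,dm_i}.
\]
Since $\omega_i$ depends only on $x$, the operator $\Pi_i$ is the conditional expectation given $x$ for the measure $\chi_i\mu$. Define the \emph{average} and the \emph{variance} of $v$ along stable leaves by
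\[
Av=\sum_i\chi_i\,\Pi_iv,\qquad \cV(v)=\sum_i\int\chi_i\,\abs{v-\Pi_iv}^2\,d\mu .
\]

\begin{lemma}\label{lem:A}
The operator $A$ has the following properties.
\begin{enumerate}
\item It is symmetric, $A1=1$, and $\norm{Av}^2\le\norm v^2-\cV(v)$.
\item It preserves $\cL$, and for $v\in\cL$
\[
\norm{XAv-AXv}\le C\norm v,\qquad
\norm{D^uAv}\le C\big(\norm v+\norm{Xv}+\norm{D^uv}\big).
\]
\item If $\phi$ is $\alpha$-H\"older and $t\ge0$, then $\norm{A(\phi\circ X^t)-\phi\circ X^t}\le Ce^{-\alpha\lambda t}\norm\phi_{\cC^\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\Pi_i$ is an orthogonal projection of $L^2(\chi_i\mu)$ which fixes constants. So $A$ is symmetric and $A1=1$. By convexity and Pythagoras' theorem,
\[
\norm{Av}^2\le\sum_i\int\chi_i\abs{\Pi_iv}^2\,d\mu=\norm v^2-\cV(v).
\]
The function $\log k_i$ is bounded and uniformly Lipschitz in $x$. Hence $\Pi_i$ is bounded on $L^2(Q_i,\mu)$. For $v\in\cL$ the function $\Pi_iv$ is Lipschitz on $B_i$, and differentiation under the integral sign gives
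\begin{equation}\label{eq:commute}
\abs{\nabla_x\Pi_iv-\Pi_i\nabla_xv}\le C\,\Pi_i\abs v .
\end{equation}
Item (2) follows from this, \eqref{eq:compare} and the product rule. Item (3) follows from (iv), since $A$ takes averages over fibres.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
For all $v\in\cL$,
\[
\norm{Xv}^2\le C\big(\cV(Xv)+\norm v^2+\norm{D^uv}^2\big).
\]
\end{lemma}

\begin{proof}
Work in one box and omit its index. For $a\in K^+$ and $a'\in K^-$ put
\[
f=v(\cdot,a),\quad g=v(\cdot,a'),\quad Z=Z_1^a,\quad Z'=Z_1^{a'},\quad
\delta=c_1(\cdot,a)-c_1(\cdot,a').
\]
Expanding $Z$ and $Z'$ gives, almost everywhere on $B$,
\begin{equation}\label{eq:identity}
\delta\,\partial_sf\,\partial_sg
=\big(Zf\,\partial_sg-\partial_sf\,Z'g\big)-\big(\partial_1f\,\partial_sg-\partial_sf\,\partial_1g\big).
\end{equation}
By \eqref{eq:twist}, the function $\zeta=\omega/\delta$ is Lipschitz, uniformly in $a,a'$, and it vanishes on $\partial B$. The last bracket in \eqref{eq:identity} is a Jacobian, so the second derivatives cancel when we integrate it by parts:
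\[
\int_B\zeta\,\big(\partial_1f\,\partial_sg-\partial_sf\,\partial_1g\big)\,dx
=-\int_Bf\,\big(\partial_1\zeta\,\partial_sg-\partial_s\zeta\,\partial_1g\big)\,dx .
\]
This is immediate for smooth $g$, and follows for Lipschitz $g$ by approximation in $H^1(B)$. Multiplying \eqref{eq:identity} by $\zeta$ and integrating, we obtain
\[
\Big|\int_B\omega\,\partial_sf\,\partial_sg\,dx\Big|\le
C\int_B\big(\abs f+\abs{Zf}+\abs{Z'g}\big)\big(\abs{\nabla f}+\abs{\nabla g}\big)\,dx=:R .
\]
Consequently
\begin{align*}
\int_B\omega\,\big(\abs{\partial_sf}^2+\abs{\partial_sg}^2\big)\,dx
&\le\int_B\omega\,\abs{\partial_sf-\partial_sg}^2\,dx+2R\\
&\le2\int_B\omega\,\big(\abs{\partial_sf-\Pi Xv}^2+\abs{\partial_sg-\Pi Xv}^2\big)\,dx+2R .
\end{align*}
Integrate this over $(a,a')\in K^+\times K^-$. Recall that $K=K^+\cup K^-$, that $m(K^\pm)>0$, and that the measures $\omega\,dx\,dm$ and $\chi\,d\mu$ are comparable. Estimating the integral of $R$ by \eqref{eq:compare} and the Cauchy--Schwarz inequality, and summing over the boxes, we find
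\[
\norm{Xv}^2\le C\,\cV(Xv)+C\big(\norm v+\norm{D^uv}\big)\big(\norm{Xv}+\norm{D^uv}\big).
\]
The last term is at most $\frac12\norm{Xv}^2+C(\norm v^2+\norm{D^uv}^2)$, and the lemma follows.
\end{proof}

For $v$ itself a soft inequality of Poincar\'e type is enough. Let $\cL_0$ be the space of $v\in\cL$ with $\int v\,d\mu=0$. By Lemma~\ref{lem:A} it is preserved by $A$.

\begin{lemma}\label{lem:poincare}
For each $\varepsilon>0$ there is $C_\varepsilon>0$ such that, for all $v\in\cL_0$,
\[
\norm v^2\le\varepsilon\norm{Xv}^2+C_\varepsilon\big(\cV(v)+\norm{D^uv}^2\big).
\]
\end{lemma}

\begin{proof}
Otherwise there are $v_k\in\cL_0$ with $\norm{v_k}=1$ and $\norm{Xv_k}^2\le1/\varepsilon$, such that $\cV(v_k)\to0$ and $\norm{D^uv_k}\to0$. By \eqref{eq:compare} and \eqref{eq:commute}, the sequence $\Pi_iv_k$ is bounded in $H^1(B_i)$. By Rellich's theorem we may assume, for every $i$, that it converges in $L^2(B_i)$ to some $f_i\in H^1(B_i)$. Since $\cV(v_k)\to0$,
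\begin{equation}\label{eq:limit}
\sum_i\int\chi_i\,\abs{v_k-f_i}^2\,d\mu\longrightarrow0 .
\end{equation}
Along a further subsequence, for $m_i$-almost every $a$, we have $v_k(\cdot,a)\to f_i$ and $Z^a_jv_k(\cdot,a)\to0$ in $L^2_\loc(B_i)$. Thus $Z_j^af_i=0$ for all $j$ and almost all $a$. Subtract the equations with $j=1$ for some $a\in K_i^+$ and some $a'\in K_i^-$. By \eqref{eq:twist} we get $\partial_sf_i=0$, and then $\partial_jf_i=0$ for all $j$. So $f_i$ is constant.

If two boxes meet, their intersection is open and so has positive measure, and \eqref{eq:limit} shows that their constants agree. As $\Lambda$ is connected, all the constants agree, and $v_k$ converges to a constant in $L^2(\mu)$. This is impossible for functions of mean zero and norm one.
\end{proof}

\begin{lemma}\label{lem:energy}
There are $L,L',T>0$ and $\kappa\in(0,1)$ such that the operator and the energy
\[
Pv=(Av)\circ X^{-T},\qquad \cE(v)=\norm{Xv}^2+L\norm v^2+L'\norm{D^uv}^2
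\]
satisfy $\cE(Pv)\le\kappa\,\cE(v)$ for all $v\in\cL_0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:A}(1), applied to $Xv$, and Lemma~\ref{lem:key} give
\[
\norm{AXv}^2\le(1-C^{-1})\norm{Xv}^2+\norm v^2+\norm{D^uv}^2 .
\]
By Lemma~\ref{lem:A}(2), $\norm{XAv}^2\le(1+\eta)\norm{AXv}^2+C(1+\eta^{-1})\norm v^2$ for every $\eta>0$. Taking $\eta$ small, we find $\theta\in(0,\frac12)$ and $C_1>0$ with
\[
\norm{XAv}^2\le(1-2\theta)\norm{Xv}^2+C_1\norm v^2+C_1\norm{D^uv}^2 .
\]
Lemma~\ref{lem:poincare} with $\varepsilon=\theta/(C_1+1)$, and Lemma~\ref{lem:A}(1), provide $L\ge1/\theta$ with
\[
(C_1+1)\norm v^2\le\theta\norm{Xv}^2+L\big(\norm v^2-\norm{Av}^2\big)+L\norm{D^uv}^2 .
\]
The sum of the last two inequalities is
\[
\norm{XAv}^2+L\norm{Av}^2\le(1-\theta)\norm{Xv}^2+(L-1)\norm v^2+(C_1+L)\norm{D^uv}^2 .
\]
Put $L'=(C_1+L)/(1-L^{-1})$. The right-hand side is then at most $(1-L^{-1})\cE(v)$.

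None of these constants depends on $T$. Since $\mu$ is invariant, $\norm{Pv}=\norm{Av}$ and $\norm{XPv}=\norm{XAv}$. By hyperbolicity and Lemma~\ref{lem:A}(2),
\[
\norm{D^uPv}^2\le Ce^{-2\lambda T}\norm{D^uAv}^2\le Ce^{-2\lambda T}\cE(v).
\]
Hence $\cE(Pv)\le(1-L^{-1}+Ce^{-2\lambda T})\,\cE(v)$, and it remains to take $T$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\phi$ be $\alpha$-H\"older and write $\phi_t=\phi\circ X^t$. For $v\in\cL_0$ we have $\langle\phi_{t-T},Pv\rangle=\langle\phi_t,Av\rangle=\langle A\phi_t,v\rangle$. So Lemma~\ref{lem:A}(3) gives, for $t\ge0$,
\[
\abs{\langle\phi_t,v\rangle-\langle\phi_{t-T},Pv\rangle}\le Ce^{-\alpha\lambda t}\norm\phi_{\cC^\alpha}\norm v .
\]
Apply this $k=\lfloor t/(2T)\rfloor$ times. The operator $P$ preserves $\cL_0$ and does not increase the $L^2$ norm, so by Lemma~\ref{lem:energy}
\begin{align*}
\abs{\langle\phi_t,v\rangle}
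&\le\abs{\langle\phi_{t-kT},P^kv\rangle}+Cke^{-\alpha\lambda t/2}\norm\phi_{\cC^\alpha}\norm v\\
&\le C\big(\kappa^{k/2}+ke^{-\alpha\lambda t/2}\big)\norm\phi_{\cC^\alpha}\,\cE(v)^{1/2}
\le Ce^{-\gamma_0t}\norm\phi_{\cC^\alpha}\,\cE(v)^{1/2}
\end{align*}
for some $\gamma_0>0$.

Finally let $\norm\psi_{\cC^\alpha}\le1$ and $\varepsilon=e^{-\gamma_0t}$. The function
\[
\psi_\varepsilon(p)=\inf_{q\in\Lambda}\big(\psi(q)+\varepsilon^{\alpha-1}\dist(p,q)\big)
\]
is $\varepsilon^{\alpha-1}$-Lipschitz and differs from $\psi$ by at most $\varepsilon^\alpha$ on $\Lambda$. Thus $v=\psi_\varepsilon-\int\psi_\varepsilon\,d\mu$ lies in $\cL_0$ and $\cE(v)^{1/2}\le C\varepsilon^{\alpha-1}$. The left-hand side of \eqref{eq:mixing} is therefore at most $C\varepsilon^\alpha\norm\phi_{\cC^\alpha}$. This proves \eqref{eq:mixing} with $\gamma=\alpha\gamma_0$.
\end{proof}

\section{Robustly mixing examples}\label{sec:robust}

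In this section we deduce Theorem~\ref{thm:A}. The examples in~\cite{ABV} come from the Plykin attractor. We use instead a variant of Smale's DA map~\cite{Sm67}, for which the rates in \eqref{eq:bunching} can be read off a formula. To place its suspension in $\bR^3$ we use the fibration of the figure-eight knot, as in Birman and Williams~\cite{BW83}.

\begin{lemma}\label{lem:model}
For each $d\ge3$ there is a smooth flow on an open subset of $\bR^d$ with a non-empty compact hyperbolic attracting set $\Gamma$ which contains no equilibrium, has $\dim\bE^u=1$, and satisfies \eqref{eq:bunching}.
\end{lemma}

\begin{proof}
Let $f_0$ be the automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of $\bT^2$. Its eigenvalues are $\beta$ and $\beta^{-1}$, where $2<\beta=(3+\sqrt5)/2<e$. Let $e_u,e_s$ be corresponding unit eigenvectors, and write $(\xi,\eta)$ for the point $\xi e_u+\eta e_s$. Fix $r>0$ such that the square $\{\abs\xi,\abs\eta\le20r\}$ embeds in $\bT^2$, and let $H=\{\abs\xi,\abs\eta<r\}$. Choose a smooth function $b\ge0$, supported in $H$ and positive on the segment $\{\abs\xi\le r/2,\ \eta=0\}$, and put
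\[
h(z)=\int_0^\infty\exp\Big(-\int_0^tb(z+t'e_s)\,dt'\Big)\,dt .
\]
The linear flow in the direction $e_s$ is minimal, so the inner integral grows linearly in $t$, uniformly in $z$. Its derivatives in $z$ are $O(t)$. Hence $h$ is smooth, and $\partial_\eta h=bh-1$.

Let $\abs\xi\le r/2$. The ray from $(\xi,r)$ in the direction $e_s$ avoids $H$ for time $19r$, so $h(\xi,r)\ge19r$. The ray from $(\xi,-r)$ crosses the set $\{b>0\}$ before time $2r$. So, after multiplying $b$ by a large constant, we have $h(\xi,-r)\le3r$. The odd function $g(z)=\frac12(h(z)-h(-z))$ therefore satisfies
\[
\pm g(\xi,\pm r)\ge8r\ \text{ for }\abs\xi\le r/2,\qquad
\partial_\eta g\ge-1,\qquad \partial_\eta g=-1\ \text{ outside }H .
\]
For $0\le\varepsilon\le\frac23$ the map $G_\varepsilon(z)=z+\varepsilon g(z)e_s$ preserves each line in the direction $e_s$, with derivative at least $\frac13$ along it. So it is a diffeomorphism of $\bT^2$, and it fixes $0$. Let $f=f_0\circ G_{2/3}$. Since $G_{2/3}(H)\supset\{\abs\xi\le r/2,\ \abs\eta\le3r\}$ and $2<\beta<3$, we have $f(H)\supset\overline H$. Thus $f$ maps $\bT^2\setminus H$ into its interior. On this set, in the basis $(e_u,e_s)$,
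\[
Df=\begin{pmatrix}\beta&0\\ *&(3\beta)^{-1}\end{pmatrix}.
\]
Hence $\Gamma_0=\bigcap_{k\ge0}f^k(\bT^2\setminus H)$ is a hyperbolic attracting set, on which $\norm{Df^k}\le C\beta^k$ and $\norm{Df^k|_{\bE^s}}=(3\beta)^{-k}\le e^{-2k}$.

The maps $f_0\circ G_\varepsilon$ form an isotopy from $f_0$ to $f$ which fixes $0$. So the mapping tori of $f$ and $f_0$ on $\bT^2\setminus\{0\}$ are diffeomorphic. The latter is the complement of the figure-eight knot in $S^3$ (see~\cite{BW83}), and so is an open subset of $\bR^3$. Take the product of the suspension flow of $f$ with the flow $\dot z=-2z$ on $\bR^{d-3}$, and let $\Gamma$ be the suspension of $\Gamma_0$ times $\{0\}$. The left-hand side of \eqref{eq:bunching} is at most $Ce^{-2t}\beta^{2t}$, which tends to zero.
\end{proof}

\begin{lemma}\label{lem:global}
There is a non-empty $\cC^1$-open set $\cU_0\subset\fX^3(M)$ of Axiom~A vector fields, and a compact set $N\subset M$, such that each element of $\cU_0$ has an attractor in $N$, and all its attractors in $N$ are non-trivial and have $\cC^2$ stable foliation.
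\end{lemma}

\begin{proof}
Place the flow of Lemma~\ref{lem:model} in a chart of $M$, and call its vector field $X$. On the basin of $\Gamma$ there is a smooth proper Lyapunov function $\ell\ge0$, which vanishes exactly on $\Gamma$ and has $d\ell(X)<0$ elsewhere~\cite{Wi69}. Let $N$ be the set $\{\ell\le1\}$ in this basin. Extend $\ell$ from $\{\ell\le3\}$ to a smooth function on $M$ which has finitely many critical points outside $N$, all non-degenerate. Extend $X$ by $-\nabla\ell$, interpolating convexly on the collar $\{2\le\ell\le3\}$.\footnote{If $M$ is connected and not compact, use the Whitney topology. Outside a compact set take $\ell$ to be a function without critical points, which exists by~\cite{Hi61}, and rescale $-\nabla\ell$ so that it is bounded in a complete metric. Nothing else changes.}

Let $Y\in\fX^3(M)$ be $\cC^1$-close to $X$. Then $Y$ points into $N$ along $\partial N$, and has a hyperbolic equilibrium near each critical point of $\ell$ outside $N$. After a change of coordinates close to the identity these equilibria are the critical points themselves. Near them $\abs{Y+\nabla\ell}\le\frac12\abs{\nabla\ell}$, so $d\ell(Y)<0$ at all other points outside $N$. Hence these equilibria are the only non-wandering points outside $N$.

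The non-wandering points in $N$ belong to $\Gamma_Y=\bigcap_{t\ge0}Y^tN$. This set lies in a small neighbourhood of $\Gamma$. By the persistence of hyperbolicity~\cite{FH19} it is hyperbolic, with $\dim\bE^u=1$, and satisfies \eqref{eq:bunching}. Orbits which start near $\Gamma_Y$ stay near it, so by the Anosov closing lemma its non-wandering points are limits of periodic points. Thus $Y$ is Axiom~A.

By the spectral decomposition, $N$ is covered by the stable sets of the finitely many basic sets in $\Gamma_Y$. One of these stable sets has positive volume, and the corresponding basic set is then an attractor \cite[Theorem~5.6]{BR75}. Every attractor in $N$ contains its unstable curves, so it is non-trivial. Its stable foliation is $\cC^2$ by Theorem~\ref{thm:HPS}.
\end{proof}

It remains to destroy joint integrability robustly. The argument is classical and goes back to Brin; see~\cite{FMT07}.

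\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $X\in\cU_0$ and an attractor $\Lambda\subset N$. Choose nearby points $p,q\in\Lambda$ on different periodic orbits. The local product structure gives small numbers $\sigma,\sigma'$ and points
\[
z\in W^u_\loc(X^\sigma p)\cap W^s_\loc(q),\qquad
z'\in W^u_\loc(X^{\sigma'}q)\cap W^s_\loc(p).
\]
The stable holonomy from $W^{cu}_\loc(p)$ to $W^{cu}_\loc(q)$ sends the points $p$ and $X^{-\sigma}z$ of $W^u_\loc(p)$ to $z'$ and $X^{-\sigma}q$. So joint integrability forces $\sigma+\sigma'=0$.

Suppose that this sum vanishes. Slow the flow down slightly in a neighbourhood of $z$ which misses the orbits of $p$, $q$ and $z'$. The new field is still in $\cU_0$ and has the same orbits. The delay along the orbit of $z$ changes $\sigma$, while $\sigma'$ is unchanged. So we may assume that $\sigma+\sigma'\ne0$.

Under $\cC^1$-small perturbations the attractor persists, together with the two periodic orbits and the two transverse heteroclinic orbits, and $\sigma,\sigma'$ vary continuously. Hence every field in some $\cC^1$-open neighbourhood $\cU\subset\cU_0$ of $X$ has a non-trivial attractor, with $\cC^2$ stable foliation, whose foliations are not jointly integrable. By Theorem~\ref{thm:B} it mixes exponentially.
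\end{proof}

\end{document}
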